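\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rk}{Rk}

\begin{document}

\title[Higher variation functions for hypersurfaces]{Higher variation functions for\\ arbitrary smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ranks of the iterated Infinitesimal Variation of Hodge Structure of an arbitrary smooth hypersurface $X\subset\bP^n$ of degree $d$. If $d\geq 12(n+1)^2\log(n+1)$ and $\xi$ is a general first order deformation of $X$ in $\bP^n$, we prove that all the maps $\xi^j\cdot:H^{p,q}\to H^{p-j,q+j}$ on primitive cohomology with $j\neq p-q$ have maximal rank, and that the remaining ones have rank $(1-o(1))h^{p,q}$ as $d\to\infty$. This follows from an asymptotic Strong Lefschetz theorem for a general form of large degree, which holds on every equigenerated Artinian complete intersection. We also prove, for all $n\geq2$ and $d\geq n+1$, that the image of the Yukawa coupling of $X$ contains an isomorphism.
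\end{abstract}

\maketitle

\section*{Introduction}

A first order deformation $\xi$ of a smooth projective variety acts on its cohomology by cup product, and sends $H^{p,q}$ to $H^{p-1,q+1}$. This action is the infinitesimal variation of Hodge structure (IVHS). Its most basic invariants are the ranks of the iterated maps
\begin{equation}
\label{EQ:iter}
\xi^j\cdot:H^{p,q}\longrightarrow H^{p-j,q+j}.
\end{equation}

Favale and Pirola \cite{FP} encoded some of these ranks in their \emph{variation functions}. A smooth hypersurface $X\subset\bP^n$ of dimension $m=n-1$ has {\bf $I$-maximal variation} if $\xi^m\cdot:H^0(\omega_X)\to H^m(\cO_X)$ is an isomorphism for some deformation $\xi$ of $X$ in $\bP^n$. They proved that this is so for every smooth plane curve, and for the general hypersurface in any dimension. They also pointed out that it should hold for every smooth hypersurface. The reason is the conjecture that Artinian complete intersections in characteristic zero have the Strong Lefschetz Property (SLP), see \cite{RRR,HMNW}. Applied to the Jacobian ring of $X$, this conjecture predicts that, for $\xi$ general, \emph{all} the maps \eqref{EQ:iter} have maximal rank on the primitive cohomology $H^m_0(X)$.

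For $X$ general the prediction follows by semicontinuity from the case of the Fermat hypersurface \cite{Sta}. The difficulty lies in treating \emph{every} smooth $X$, where no degeneration is available, and this is the subject of the present article. Throughout we work over $\bC$, we assume $n\geq 2$, and $\log$ is the natural logarithm.
\vspace{2mm}

The paper is organized as follows. In Section \ref{SEC:VAR} we attach a variation function to each of the maps \eqref{EQ:iter} and express it through the Jacobian ring. Section \ref{SEC:CI} contains the notation and two lemmas on complete intersections. In Section \ref{SEC:POW} we prove our main algebraic result.

\begin{theorem*}[Theorem \ref{THM:POWERS}]
Let $R=\bC[x_0,\dots,x_n]/(f_0,\dots,f_n)$ be any Artinian complete intersection of forms of degree $e\geq2$, with socle in degree $N$, and let $\xi$ be a general form of degree $r$. Then $\xi^j\cdot:R^b\to R^{b+jr}$ has maximal rank whenever
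$$|N-2b-jr|\;\geq\;4j+(n+1)\,e\,\sqrt{\frac{2\log e}{r}}.$$
\end{theorem*}

The SLP would give the same conclusion with $0$ on the right-hand side. As only $j\leq N/r$ matters, the right-hand side is $O(N\sqrt{\log e/r})$, with an absolute constant. So the excluded window is a vanishing proportion of all degrees when $r/\log e\to\infty$, simultaneously for all the powers of $\xi$. In the geometric situation the quantity $N-2b-jr$ is a multiple of $r=\deg X$. Hence, when the degree is large, it can lie in the window only if it is zero. This gives the main result of the article, proved in Section \ref{SEC:HYP}.

\begin{theorem*}[Theorem \ref{THM:HYP}]
Let $X\subset\bP^n$ be any smooth hypersurface of degree $d\geq12(n+1)^2\log(n+1)$ and let $\xi$ be a general first order deformation of $X$ in $\bP^n$. Then $\xi^j\cdot:H_0^{p,q}\to H_0^{p-j,q+j}$ is injective if $j<p-q$ and surjective if $j>p-q$. If $j=p-q$, its rank is at least
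$$\Big(1-2(n+1)^2\sqrt{\log d/d}\,\Big)\dim H_0^{p,q}.$$
\end{theorem*}

For instance, if $X$ has even dimension, every component $H_0^{p,q}\to H_0^{p-1,q+1}$ of the IVHS has maximal rank. In any dimension, $\xi^{m-1}$ kills no nonzero canonical form, and the rank of $\xi^m$ on $H^0(\omega_X)$ is $(1-o(1))p_g(X)$ as $d\to\infty$, uniformly in $X$. Thus the conjecture in \cite{FP} is asymptotically true.

In Section \ref{SEC:YC} we show that the error term on $H^0(\omega_X)$ disappears, in all degrees, if one allows symmetric tensors which are not pure powers. For $n=2$ this is the main theorem of \cite{FP}.

\begin{theorem*}[Theorem \ref{THM:YC}]
For every smooth hypersurface $X\subset\bP^n$ of degree $d\geq n+1$, a general symmetric $m$-tensor of first order deformations of $X$ in $\bP^n$ induces an isomorphism $H^0(\omega_X)\to H^m(\cO_X)$.
\end{theorem*}

The proof of Theorem \ref{THM:POWERS} starts by differentiating an identity $\xi^j\beta(\xi)=0$ with respect to $\xi$. This idea is classical: it underlies the Socle Lemma of \cite{HU}, and it is used in \cite{FP,BFP}. In its direct form it shows that the ideal $(\beta)$ is contained in $(\xi^j)$ after $(2j-1)r$ degrees. For $j\geq2$ this misses the natural value $jr$ by a multiple of $r$, which is too much for our purposes. The new point (Proposition \ref{PROP:DIV}) is that $jr+2j-2$ degrees are enough, so that the loss does not depend on $r$. We then compare the ideals generated by the successive osculating spaces of $\beta$. If $\deg\beta$ is too small, they are forced to grow until they exceed the ring. The proof of Theorem \ref{THM:YC} is independent, and adapts the uniform position argument of \cite{FP}.
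\vspace{2mm}

Let us recall the closest earlier results on arbitrary complete intersections. The Weak Lefschetz Property holds in codimension three \cite{HMNW}. In higher codimension, Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} have recently shown that a general linear form is injective from $R^{t-1}$ to $R^t$ for $t\leq(3e-1)/2$. This range does not grow with $n$, and for large $d$ it contains none of the maps \eqref{EQ:iter}. In another direction, the theorem on plane curves was partially extended to ample curves on surfaces in \cite{GT}.\footnote{The preprint \cite{Nis} asserts $I$-maximal variation for all smooth hypersurfaces, as a consequence of the SLP for their Jacobian rings. The argument given there takes for granted that the non-Lefschetz linear forms are a \emph{proper} closed subset, which is the open problem. We do not use it.}

Finally, we stress what is not proved here. For $n\geq3$ we do not show that the square maps $\xi^{p-q}\cdot$ are isomorphisms. So the exact form of the conjecture in \cite{FP} is not settled, and neither is the SLP conjecture, which concerns linear forms.


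\section{Variation functions}
\label{SEC:VAR}

Let $S=\bC[x_0,\dots,x_n]=\bigoplus S^k$ and let $X=V(F)\subset\bP^n$ be a smooth hypersurface of degree $d\geq3$ and dimension $m=n-1$. We write $H^m_0(X)=\bigoplus_{p+q=m}H_0^{p,q}$ for its primitive cohomology. Let $U_X\subseteq H^1(T_X)$ be the image of the Kodaira--Spencer map $S^d\to H^1(T_X)$. Its elements are the first order deformations of $X$ in $\bP^n$.

\begin{definition}
\label{DEF:VAR}
For $p+q=m$, $q\geq0$ and $1\leq j\leq p$ we set
$$d_M^{\,p,j}(X)=\max_{\xi\in U_X}\Rk\big(\xi^j\cdot:H_0^{p,q}\to H_0^{p-j,q+j}\big),$$
and we call these numbers the {\bf higher variation functions} of $X$.
\end{definition}

A general $\xi\in U_X$ attains all these maxima at once. The case $p=j=m$ is the one considered in \cite{FP}: $X$ has $I$-maximal variation if and only if $d_M^{\,m,m}(X)=p_g(X)$. It concerns the values on pure powers of the {\bf Yukawa coupling}
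$$\varphi:\Sym^m(U_X)\longrightarrow\Hom\big(H^0(\omega_X),H^m(\cO_X)\big),$$
which is defined by iterated cup product.

\begin{remark}
\label{REM:GRIF}
The Jacobian ring $R=S/(F_{x_0},\dots,F_{x_n})$ is an Artinian complete intersection of forms of degree $e=d-1$, with socle in degree $N=(n+1)(d-2)$. By the theory of Griffiths \cite[Section 6.1]{Voi} there are isomorphisms
$$H_0^{p,q}\simeq R^{b},\qquad b=(q+1)d-n-1.$$
Under these, the cup product by the Kodaira--Spencer class of $\xi\in S^d$ is the multiplication by $\xi$, up to nonzero constants. For this value of $b$ one has
\begin{equation}
\label{EQ:DeltaHodge}
N-2b-jd=(p-q-j)\,d.
\end{equation}
\end{remark}


\section{Complete intersections and Lefschetz properties}
\label{SEC:CI}

From now on $J=(f_0,\dots,f_n)\subset S$ is generated by a regular sequence of forms of degree $e\geq2$, and $R=S/J$. We set
$$N=(n+1)(e-1),\qquad h_i=\dim R^i,\qquad s_i=\dim S^i,$$
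with $h_i=s_i=0$ for $i<0$. The ring $R$ is Gorenstein, that is, the pairings $R^i\times R^{N-i}\to R^N\simeq\bC$ are perfect. The number $h_i$ counts the $u\in\{0,\dots,e-1\}^{n+1}$ with $\sum u_l=i$. In particular
\begin{equation}
\label{EQ:easy}
h_i=h_{N-i},\qquad h_i\leq e^n,\qquad (i+1)h_{i+1}\leq(i+n+1)h_i\quad(i\geq0).
\end{equation}
For the last inequality, write the left side as the sum of all coordinates $v_l$ of all the points $v$ of level $i+1$. Lowering a nonzero coordinate by one turns $v_l$ into a term $u_l+1$ with $u$ of level $i$, and the sum of all such terms is the right side.

Recall that a standard graded Artinian algebra has the {\bf Strong Lefschetz Property} if, for some element $L$ of degree one, the multiplication by each power of $L$ has maximal rank in each degree.

\begin{definition}
If $I\subseteq R$ is a homogeneous ideal and $0\leq i\leq N$, the {\bf density} of $I$ in degree $i$ is $\mu(I,i)=\dim(I\cap R^i)/h_i$.
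\end{definition}

The next lemma is not new. It follows from the Eisenbud--Green--Harris conjecture (compare \cite{HWW}), which is proved in characteristic zero in the preprint \cite{OAI} by means of commuting linear forms with noncommutative coefficients. To be independent of that work we give a short proof. It uses the same idea, in the simple form provided by the matrix factorizations of \cite{HUB}.

\begin{lemma}
\label{LEM:DENS}
For every homogeneous ideal $I\subseteq R$, the density $\mu(I,i)$ is a nondecreasing function of $i\in\{0,\dots,N\}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $e$-th root of unity and take $e\times e$ matrices $A,B$ with $AB=\zeta BA$ and $A^e=B^e=1$. On $(\bC^e)^{\otimes k}$ the operators $u_l=B^{\otimes(l-1)}\otimes A\otimes1^{\otimes(k-l)}$ satisfy $u_l^e=1$ and $u_lu_{l'}=\zeta u_{l'}u_l$ for $l<l'$. Any $f\in S^e$ is a sum $\ell_1^e+\dots+\ell_k^e$ of powers of linear forms, and the $q$-binomial theorem gives $(\sum\ell_lu_l)^e=f\cdot\mathrm{id}$.

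Do this for each $f_i$, and let $V$ be the tensor product of the $n+1$ vector spaces obtained. We get commuting $S$-linear operators $t_0,\dots,t_n$ of degree one on $S\otimes V$ with $t_i^e=f_i$. Thus $S\otimes V$ is a graded module over $S'=\bC[t_0,\dots,t_n]$. It is finite and free over the subring $\bC[t_0^e,\dots,t_n^e]$, because $S$ is so over $\bC[f_0,\dots,f_n]$. Hence it is a maximal Cohen--Macaulay $S'$-module, and so it is free. Its Hilbert series shows that it is generated in degree zero. Dividing by the $f_i=t_i^e$ we obtain an isomorphism of graded $S'$-modules
$$R\otimes V\simeq\big(S'/(t_0^e,\dots,t_n^e)\big)^{\oplus\dim V}.$$

Now $I\otimes V$ is a graded $S'$-submodule. Its initial submodule for a monomial order has the same Hilbert function, and it is a direct sum of monomial ideals of $S'/(t_0^e,\dots,t_n^e)$. So it is enough to treat such a monomial ideal. In that case the statement is the normalized matching property of a product of chains: the upper shadow of a subset of a level occupies at least as large a proportion of the next level (see \cite{HK} or \cite[Chapter 4]{And}).
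\end{proof}

We also need a Gaussian lower bound for the growth of the Hilbert function.

\begin{lemma}
\label{LEM:GAUSS}
If $0\leq t\leq t'\leq N-t$, then
$$\log\frac{h_{t'}}{h_t}\;\geq\;\frac{4\,(t'-t)(N-t-t')}{(n+1)e^2+2}.$$
\end{lemma}

\begin{proof}
Write $\nu=n+1$ and, for $i\in\bZ$, set
$$g_i=h_{i+1}-h_i-\frac{2}{\nu e^2}\Big[(N-2i)h_i+(N-2i-2)h_{i+1}\Big].$$
Then $g_{N-1-i}=-g_i$. We claim that $g_i\geq0$ for $2i+1\leq N$, and we prove it by induction on $\nu\geq2$.

If $\nu=2$, then $g_i=0$ for $i\leq-2$, while for $-1\leq i\leq e-2$ we have
$$g_i=1-\frac2{e^2}\Big[(e-1-i)(i+1)+(e-2-i)(i+2)\Big]\geq0,$$
since both products are at most $e^2/4$. Now put $P=1+z+\dots+z^{e-1}$ and $Q=(e-1)P-2zP'$. We have $\sum h_iz^i=P^\nu$ and $\sum(N-2i)h_iz^i=\nu P^{\nu-1}Q$, so
$$\sum g_iz^{i+1}=P^{\nu-1}\Big((1-z)P-\frac2{e^2}(1+z)Q\Big).$$
Therefore $g_i=g'_{i-e+1}+\dots+g'_i$, where $g'$ is the sequence for $\nu-1$. If $2i+1\leq N$, the midpoint of this range of indices is not to the right of the centre of antisymmetry $(N-e)/2$ of $g'$. Each term to the right of the centre then cancels with its mirror image, and the remaining terms are nonnegative by induction. This proves the claim.
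\vspace{2mm}

The bracket in the definition of $g_i$ equals $(N-2i-1)(h_{i+1}+h_i)-(h_{i+1}-h_i)$. Using the claim and the inequality $\log x\geq2(x-1)/(x+1)$ for $x\geq1$, we get
$$\log\frac{h_{i+1}}{h_i}\geq2\,\frac{h_{i+1}-h_i}{h_{i+1}+h_i}\geq\frac{4(N-2i-1)}{\nu e^2+2}\qquad\text{for }1\leq 2i+1\leq N.$$
Neither side of the statement changes if $t'$ is replaced by $N-t'$, so we may assume $t'\leq N/2$. It remains to sum over $t\leq i<t'$.
\end{proof}


\section{Powers of a general form}
\label{SEC:POW}

This section is devoted to the following result.

\begin{theorem}
\label{THM:POWERS}
Let $r,j\geq1$ and $b\in\bZ$, and set
$$\Delta=N-2b-jr,\qquad \Delta_0=4j+(n+1)\,e\,\sqrt{\frac{2\log e}{r}}.$$
For $\xi\in S^r$ general, the map $\xi^j\cdot:R^b\to R^{b+jr}$ is injective if $\Delta\geq\Delta_0$ and surjective if $\Delta\leq-\Delta_0$.
\end{theorem}

We prepare the proof with a lemma and two propositions. The lemma says that a variable form $\eta$ can be cancelled from an identity whose degree in $\eta$ is small.

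\begin{lemma}
\label{LEM:CANCEL}
Let $t\geq l\geq0$ and let $H:S^r\to(S^{t+r})^*$ be a homogeneous polynomial map of degree $l$. If $H(\eta)(\eta g)=0$ for all $\eta\in S^r$ and $g\in S^t$, then $H=0$.
\end{lemma}

\begin{proof}
Let $M$ be the kernel of the evaluation map $S^r\otimes\cO_{\bP^n}\to\cO_{\bP^n}(r)$. The long exact sequence in cohomology gives $H^i(M(1-i))=0$ for all $i\geq1$, so $M$ is $1$-regular. Regularity is subadditive for tensor products of vector bundles on $\bP^n$ \cite[Proposition 1.8.9]{Laz}. Hence the direct summand $\Sym^{l+1}M$ of $M^{\otimes(l+1)}$ is $(l+1)$-regular, and $H^1((\Sym^{l+1}M)(t))=0$ for $t\geq l$.

Consider the exact sequence
$$0\to\Sym^{l+1}M\to\Sym^{l+1}(S^r)\otimes\cO_{\bP^n}\to\Sym^{l}(S^r)\otimes\cO_{\bP^n}(r)\to0,$$
whose last map sends $\eta^{\otimes(l+1)}$ to $\eta^{\otimes l}\otimes\eta$. After twisting by $t$ it is exact on global sections. So the tensors $\eta^{\otimes l}\otimes\eta g$ span $\Sym^l(S^r)\otimes S^{t+r}$. The map $H$ is a linear form on this space which vanishes on all of them.
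\end{proof}

Let $\beta:S^r\to R^b$ be a polynomial map and fix $\xi_0\in S^r$. Write
$$\beta(\xi_0+\eta)=\beta_0+\beta_1(\eta)+\beta_2(\eta)+\cdots$$
with $\beta_l$ homogeneous of degree $l$. We denote by $K_p\subseteq R^b$ the span of all the values of $\beta_0,\dots,\beta_p$. It is the $p$-th osculating space of $\beta$ at $\xi_0$.

\begin{proposition}
\label{PROP:DIV}
Assume that $\xi^j\beta(\xi)=0$ in $R$ for all $\xi\in S^r$. Then, for $p\geq0$ and $t\geq p+2j-2$, we have
$$S^{t+jr}\cdot K_p\;\subseteq\;\xi_0^j\cdot S^t\cdot K_{p+2j-1}.$$
\end{proposition}

\begin{proof}
Set $p'=p+2j-1$, so that $p'\leq t+1$. Let $\lambda$ be a linear form on $R^{b+t+jr}$ which vanishes on $\xi_0^jS^tK_{p'}$. We must show that it vanishes on $S^{t+jr}K_p$.

To a binary form $w(y,z)$ of degree $i\leq j$ we associate the polynomial map
$$G_w:S^r\to\big(S^{t+(j-i)r}\big)^*,\qquad G_w(\eta)(g)=\lambda\big(g\cdot w(\xi_0,\eta)\cdot\beta(\xi_0+\eta)\big).$$
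It depends linearly on $w$. Let $o(w)$ be its order of vanishing at $\eta=0$. Our assumptions say that
\begin{equation}
\label{EQ:start}
o\big((y+z)^j\big)=\infty,\qquad o(y^j)\geq p'+1,
\end{equation}
and our goal is $o(1)\geq p+1$. If $\deg w<j$, we have the following two rules.
\begin{itemize}
\item[(i)] $o(yw)\geq o(w)$.
\item[(ii)] If $l\leq p'$ and $o(zw)\geq l+1$, then $o(w)\geq l$.
\end{itemize}
The first holds because $G_{yw}(\eta)(g)=G_w(\eta)(\xi_0g)$. For the second, suppose that the lowest term $H\neq0$ of $G_w$ has degree $l'<l$. Then $l'\leq t$. Since $G_{zw}(\eta)(g)=G_w(\eta)(\eta g)$, the term of degree $l'+1$ of $G_{zw}$ is $H(\eta)(\eta g)$, where $\deg g\geq t$. By Lemma \ref{LEM:CANCEL} this term is not identically zero. So $o(zw)\leq l$, a contradiction.
\vspace{2mm}

Consider now, for $1\leq k\leq j$, the forms of degree $j-1$
$$w_k=y^{k-1}\sum_{i=k}^j\binom ji\,y^{j-i}z^{i-k}.$$
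They satisfy
$$zw_1=(y+z)^j-y^j,\qquad zw_{k+1}=yw_k-\binom jk y^j\quad(1\leq k<j).$$
By \eqref{EQ:start} and (ii), the first identity gives $o(w_1)\geq p'$. By \eqref{EQ:start}, (i) and (ii), the second one gives inductively $o(w_k)\geq p'+1-k$.

The degree of $w_k$ in $z$ is exactly $j-k$, so $w_1,\dots,w_j$ are a basis of the binary forms of degree $j-1$. Therefore every such form has order at least $p'+1-j=p+j$. In particular $o(z^{j-1})\geq p+j$. Applying (ii) another $j-1$ times we obtain $o(1)\geq p+1$.
\end{proof}

Together with Lemma \ref{LEM:DENS}, this yields a criterion for injectivity which involves only the Hilbert function.

\begin{proposition}
\label{PROP:CRIT}
Let $b\geq0$ and $k\geq1$, and set $b_i=b+i(2j-1)-1$ for $1\leq i\leq k$. Assume that $b_k+jr\leq N$ and that
$$\prod_{i=1}^k\frac{h_{b_i+jr}}{h_{b_i}}>h_b.$$
Then $\xi^j\cdot:R^b\to R^{b+jr}$ is injective for $\xi\in S^r$ general.
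\end{proposition}

\begin{proof}
Injectivity is an open condition, so assume by contradiction that it fails for every $\xi$. The matrix of $\xi^j\cdot$ has entries which are polynomials on $S^r$, and it has a nonzero kernel over the field of rational functions. Clearing denominators we find a nonzero polynomial map $\beta:S^r\to R^b$ with $\xi^j\beta(\xi)=0$. Choose $\xi_0$ with $\beta(\xi_0)\neq0$.

For $0\leq i\leq k$ let $I_i\subseteq R$ be the ideal generated by $K_{i(2j-1)}$. Put $b_0=b$ and $\mu_i=\mu(I_i,b_i)$, so that $\mu_0=1/h_b$. For $i\geq1$ we apply Proposition \ref{PROP:DIV} with $p=(i-1)(2j-1)$ and $t=b_i-b=p+2j-2$. It gives
$$I_{i-1}\cap R^{b_i+jr}\subseteq\xi_0^j\cdot(I_i\cap R^{b_i}).$$
We compare dimensions and use Lemma \ref{LEM:DENS}, which applies since $b_{i-1}\leq b_i+jr\leq N$:
$$\mu_i\,h_{b_i}\;\geq\;\mu(I_{i-1},b_i+jr)\,h_{b_i+jr}\;\geq\;\mu_{i-1}\,h_{b_i+jr}.$$
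Multiplying these inequalities we get
$$\mu_k\geq\frac1{h_b}\prod_{i=1}^k\frac{h_{b_i+jr}}{h_{b_i}}>1,$$
which is impossible for a density.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{THM:POWERS}]
By Gorenstein duality, the transpose of $\xi^j\cdot:R^b\to R^{b+jr}$ is $\xi^j\cdot:R^{N-b-jr}\to R^{N-b}$, for which $\Delta$ has the opposite sign. So it is enough to prove injectivity when $\Delta\geq\Delta_0$, and we may assume $b\geq0$.

Put $c=2j-1$ and write $\Delta=2ck+\rho$ with $0\leq\rho<2c$. Since $\Delta\geq4j$, we have $k\geq1$. With the notation of Proposition \ref{PROP:CRIT},
$$N-2b_i-jr=\Delta-2ci+2>\Delta-2ci\geq0\qquad(1\leq i\leq k).$$
Hence $b_k+jr\leq N$, and Lemma \ref{LEM:GAUSS} applies to $t=b_i$ and $t'=b_i+jr$. Moreover
$$\sum_{i=1}^k(\Delta-2ci)=\frac{\Delta(\Delta-2c)+\rho(2c-\rho)}{4c}\geq\frac{(\Delta-4j)^2}{8j}.$$
It follows that
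$$\sum_{i=1}^k\log\frac{h_{b_i+jr}}{h_{b_i}}\;\geq\;\frac{4jr}{(n+1)e^2+2}\cdot\frac{(\Delta-4j)^2}{8j}\;\geq\;\frac{(n+1)^2e^2}{(n+1)e^2+2}\,\log e.$$
The last fraction is greater than $n$, because $(n+1)e^2>2n$. Since $h_b\leq e^n$ by \eqref{EQ:easy}, Proposition \ref{PROP:CRIT} gives the result.
\end{proof}

We record an exact Lefschetz statement which follows at once.

\begin{corollary}
\label{COR:VER}
The Veronese subalgebra $\bigoplus_{i\geq0}R^{ir}$ has the Strong Lefschetz Property if the distance from $N$ to the nearest multiple of $r$ is at least
$$\frac{4N}{r}+(n+1)\,e\,\sqrt{\frac{2\log e}{r}}.$$
\end{corollary}

\begin{proof}
The map $\xi^j\cdot:R^{ir}\to R^{(i+j)r}$ has zero target unless $j\leq N/r$. In that case Theorem \ref{THM:POWERS} applies, since $\Delta=N-(2i+j)r$.
\end{proof}

For example, if $n$ and $k\geq1$ are fixed, the hypothesis holds for $r=\lfloor2N/(2k+1)\rfloor$ and all large $e$.

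\begin{remark}
The proofs of Lemma \ref{LEM:DENS} and of Propositions \ref{PROP:DIV} and \ref{PROP:CRIT} do not need the $f_i$ to have the same degree. So the criterion of Proposition \ref{PROP:CRIT} holds for every standard graded Artinian complete intersection.
\end{remark}


\section{Smooth hypersurfaces}
\label{SEC:HYP}

We return to the notation of Section \ref{SEC:VAR} and compute the higher variation functions.

\begin{theorem}
\label{THM:HYP}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d\geq12(n+1)^2\log(n+1)$ and let $\xi\in U_X$ be general. Let $p+q=m$, $q\geq0$ and $1\leq j\leq p$.
\begin{itemize}
\item[(a)] The map $\xi^j\cdot:H_0^{p,q}\to H_0^{p-j,q+j}$ is injective if $j<p-q$ and surjective if $j>p-q$.
\item[(b)] If $j=p-q$, then $d_M^{\,p,j}(X)\geq(1-\varepsilon)\dim H_0^{p,q}$, where $\varepsilon=2(n+1)^2\sqrt{\log d/d}$.
\end{itemize}
\end{theorem}

\begin{proof}
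We apply Theorem \ref{THM:POWERS} to the Jacobian ring, with $e=d-1$ and $r=d$. Write $\nu=n+1\geq3$. As $j\leq\nu-2$, we have
$$\Delta_0\leq W:=4(\nu-2)+\nu\sqrt{2d\log d}.$$
We first check that $W\leq d$. The ratio $W/d$ is a decreasing function of the real variable $d\geq3$, so it is enough to consider $d=12\nu^2\log\nu$. Since $12\log\nu\leq\nu^{5/2}$, for this value we have $\log d\leq\frac92\log\nu$. Hence
\begin{equation}
\label{EQ:W}
\frac Wd\leq\frac{\nu-2}{3\nu^2}+\sqrt{\frac9{12}}\leq\frac1{24}+\frac{\sqrt3}2<1.
\end{equation}
Let $b=(q+1)d-\nu$. By \eqref{EQ:DeltaHodge} we have $\Delta\geq d$ if $j<p-q$, and $\Delta\leq-d$ if $j>p-q$. This proves (a).
\vspace{2mm}

Assume now $j=p-q$, so that $2b+jd=N$. We may suppose $\varepsilon<1$. Let $w=\lceil W/2\rceil$. Since $d\geq118$ we have $\sqrt{d\log d}\geq23$, and so
$$2w\leq\nu\big(4+\sqrt{2d\log d}\,\big)\leq\frac85\,\nu\sqrt{d\log d}=\frac{4\varepsilon d}{5\nu}.$$
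In particular $w\leq d/5$ and $b-w\geq d-\nu-w\geq0$.

In degree $b-w$ we have $\Delta=2w\geq\Delta_0$, so $\xi^j\cdot$ is injective on $R^{b-w}$. Therefore the ideal $(\xi^j)$ has density $h_{b-w}/h_{b+w}$ in degree $b-w+jd=N-b-w$. Its density in degree $b+jd=N-b$ is $d_M^{\,p,j}(X)/h_b$. By Lemma \ref{LEM:DENS} and \eqref{EQ:easy} we conclude that
$$\frac{d_M^{\,p,j}(X)}{h_b}\geq\frac{h_{b-w}}{h_{b+w}}\geq\prod_{i=b-w}^{b+w-1}\Big(1-\frac n{i+\nu}\Big)\geq1-\frac{2wn}{d-w}\geq1-\varepsilon,$$
which is (b).
\end{proof}

\begin{remark}
The same argument gives information in lower degree. For every $d\geq n+1$ we have $4j\leq4d$, so the conclusion of (a) holds as soon as
$$|p-q-j|\geq4+(n+1)\sqrt{2\log d/d}.$$
The right-hand side is $O(\sqrt{n\log n})$, while $p-q$ ranges from $1-n$ to $n-1$.
\end{remark}


\section{Yukawa coupling for hypersurfaces}
\label{SEC:YC}

For the extreme Hodge pieces there is an exact statement, with no largeness assumption on the degree.

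\begin{theorem}
\label{THM:YC}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d\geq n+1$. For $\theta\in\Sym^m(U_X)$ general, $\varphi(\theta):H^0(\omega_X)\to H^m(\cO_X)$ is an isomorphism. If moreover $m\geq4$ and $d\geq12(n+1)^2\log(n+1)$, one can take $\theta=\xi^{m-3}\theta'$ with $\xi\in U_X$ and $\theta'\in\Sym^3(U_X)$.
\end{theorem}

Let $R=S/J$ be any complete intersection as in Section \ref{SEC:CI}. We follow the strategy of \cite[Section 3]{FP} and bound the dimension of the decomposable elements of $J$, by finding a large linear space which contains none of them. Set
$$D_k=\big\{([\alpha],[\beta])\in\bP(S^k)\times\bP(S^k)\;\big|\;\alpha\beta\in J\big\},$$
with the convention $\dim\emptyset=-1$.

\begin{proposition}
\label{PROP:DEC}
If $0\leq k\leq e-2$, then $\dim D_k<s_k-1$.
\end{proposition}

\begin{proof}
Choose the generators $f_0,\dots,f_n$ general in $J\cap S^e$. By Bertini's Theorem the complete intersection $C=V(f_2,\dots,f_n)$ is a smooth curve, and it is connected. The linear system $J\cap S^{e+1}$ is the product of $S^1$ with a system without base points, so it embeds $C$. A general member $g$ cuts on $C$ a set $Z$ of $e^{n-1}(e+1)$ distinct points, whose homogeneous ideal is $I_Z=(g,f_2,\dots,f_n)\subset J$.

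The ideal $I_Z$ is zero in degree $k$, so some $s_k$ points of $Z$ impose independent conditions on $S^k$. By the Uniform Position Theorem \cite[Chapter III, \S1]{ACGH}, subsets of $Z$ with the same cardinality impose the same number of conditions on $S^k$. Hence a nonzero form of degree $k$ vanishes on at most $s_k-1$ points of $Z$. On the other hand
$$2s_k\leq2\prod_{i=1}^n\frac{e+i-1}{i}\leq e^{n-1}(e+1).$$
So $I_Z$ contains no product of two nonzero forms of degree $k$.

Put $u=2k-e\leq k-2$. As $2k<2e$, the generators of $J$, and those of $I_Z$, have no relations in degree $2k$. Thus the codimension of $I_Z\cap S^{2k}$ in $J\cap S^{2k}$ is
$$(n+1)s_u-\big((n-1)s_u+s_{u-1}\big)=2s_u-s_{u-1}\leq s_{u+1}<s_k,$$
where we used that the sequence $s_i$ is convex. The multiplication map $D_k\to\bP(J\cap S^{2k})$ is finite, and its image is a closed set which misses a linear subspace of codimension at most $s_k-1$. The bound follows.
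\end{proof}

The next step counts the same incidence relation in two ways. It is an instance of the symmetry of the geometric rank of a tensor \cite{KMZ}.

\begin{proposition}
\label{PROP:ISO}
If $0\leq k\leq e-2$ and $\theta\in R^{N-2k}$ is general, then $\theta\cdot:R^k\to R^{N-k}$ is an isomorphism.
\end{proposition}

\begin{proof}
Note that $R^k=S^k$. If the statement is false, then
$$\Gamma=\big\{([\alpha],\theta)\in\bP(S^k)\times R^{N-2k}\;\big|\;\alpha\theta=0\big\}$$
surjects onto the second factor, so $\dim\Gamma\geq h_{N-2k}$. Let $Y_\rho\subseteq\bP(S^k)$ be the locus where $\alpha\cdot:R^k\to R^{2k}$ has rank $\rho$. The transpose of this map is $\alpha\cdot:R^{N-2k}\to R^{N-k}$, so the fibres of $\Gamma$ over $Y_\rho$ have dimension $h_{N-2k}-\rho$. Hence $\dim Y_\rho\geq\rho$ for some $\rho\geq0$, and in particular $\rho\leq s_k-1$.

The fibres of $D_k$ over $Y_\rho$ are projective spaces of dimension $s_k-1-\rho\geq0$. So $\dim D_k\geq s_k-1$, which contradicts Proposition \ref{PROP:DEC}.
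\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:YC}]
Let $R$ be the Jacobian ring of $X$ and let $k=d-n-1=e-n\leq e-2$. Then $N-2k=md$ and the multiplication $\Sym^m(S^d)\to R^{md}$ is surjective. The first assertion follows from Proposition \ref{PROP:ISO} and Remark \ref{REM:GRIF}.

For the second one, consider $\xi^{m-3}\cdot:R^{3d}\to R^{md}$. Here $\Delta=2k-3d<-d$. By Theorem \ref{THM:POWERS} and \eqref{EQ:W} this map is surjective for $\xi$ general. So every element of $R^{md}$ is the image of a tensor of the form $\xi^{m-3}\theta'$.
\end{proof}


\end{document}
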